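\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\VV}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\rSK}{\widetilde{\mathrm{SK}}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Cutting and Pasting in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the cut and paste group $\SK_4(X)$ of oriented
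4-manifolds over an arbitrary space $X$. Equivalently, we decide which
four-dimensional homology classes are represented by mapping tori. The answer is
given by a primary and a secondary transgression from the equivariant homology of
the free loop space of $B\pi_1X$. For torsion-free hyperbolic groups the whole
fundamental class is a cut and paste invariant. For finite groups $G$ we prove
that every finite abelian group occurs as a subgroup of some $\SK_4(BG)$.
\end{abstract}

\maketitle

\section{Introduction}

Under cutting and pasting, a 4-manifold behaves more like a surface than like a
manifold of high dimension.

Let $X$ be a connected CW complex, and let $N$ be a closed oriented $n$-manifold
with a map $f\colon N\to X$. We can cut $N$ along a two-sided hypersurface and glue
it back by another diffeomorphism, continuing $f$ across the new seam by a
homotopy. The Grothendieck group of the pairs $(N,f)$ modulo this operation is the
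group $\SK_n(X)$ of Karras, Kreck, Neumann and Ossa. They proved
\cite[Ch.~1]{KKNO} that, apart from a summand $\Z$ in even dimensions which is
detected by the Euler characteristic, $\SK_n(X)$ is the quotient of the oriented
bordism group $\Omega_n(X)$ by the classes of manifolds that fibre over the circle.
To compute it one has to know which bordism classes contain a mapping torus.

For surfaces this was done by Neumann \cite{Neumann}. The quotient is $H_2(X)$
modulo the classes of tori. A torus in $X$ is a loop in the free loop space $LX$,
so this is the cokernel of the \emph{transgression}
$$H_1(LX)\To H_2(X).$$
When $X=BG$ with $G$ finite, it is the homological Bogomolov multiplier of $G$, as
was pointed out by \'Angel, Samperton, Segovia and Uribe \cite{ASSU}.

Here is what is known in the other dimensions.
\begin{itemize}
\item For $n$ odd $\SK_n(X)=0$, because manifolds of odd dimension are open books
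\cite{Alexander,Neumann,Quinn}.
\item For even $n\geq6$ the problem is algebraic. The obstruction is Quinn's
asymmetric signature, which lies in a Witt group of $\Z[\pi_1X]$; see \cite{Quinn}
and \cite[Ch.~30]{Ranicki}.
\item For $n=4$ there are obstructions of a different nature. Bucher and Neofytidis
\cite{BN} proved that mapping tori of 3-manifolds have zero simplicial volume.
Their minimal volume entropy vanishes too \cite{BCMM}.
\item Kastenholz \cite{Kastenholz} extended the vanishing of the simplicial volume
to open books, and deduced that Quinn's obstruction is not sufficient in dimension
four.
\end{itemize}
The simplicial volume says nothing about torsion classes or about amenable groups,
and to our knowledge the group $\SK_4(X)$ has remained undetermined. The purpose of
this paper is to determine it.

The signature and the class $f_*[N]$ give an isomorphism
$\Omega_4(X)\cong\Z\oplus H_4(X)$, and mapping tori have signature zero. Let
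$\FF(X)\subset H_4(X)$ be the subgroup of the classes $f_*[N]$ such that $N$, which
need not be connected, fibres over the circle. Then
$$\SK_4(X)\cong\Z\oplus\Z\oplus\rSK_4(X),\qquad \rSK_4(X):=H_4(X)/\FF(X),$$
and our task is to find $\FF(X)$. Let us describe the results.

In Section \ref{sec:trans} we introduce two homotopy quotients of the loop space,
$$\VV=(LX/C_2)_{h(S^1/C_2)}\qquad\text{and}\qquad \HH=LX_{hO(2)},$$
where $C_2$ rotates the loops by half a turn. They come with a transgression
$$\tau\colon H_3(\VV)\oplus H_3(\HH;\Z^w)\To H_4(X),$$
where $w$ is the determinant of $O(2)$. In contrast with the case of surfaces, there
is also a secondary operation. For $X=B\pi$ let $\WW$ be the free abelian group on
the conjugacy classes of quadruples $(\varepsilon;a,b,t)$ with $\varepsilon=\pm1$,
$a,b,t\in\pi$ and
\begin{equation}\label{eq:triples}
ab=ba,\qquad tat^{-1}=a^{\varepsilon},\qquad tbt^{-1}=b^{\varepsilon}.
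\end{equation}
We define homomorphisms
$$d\colon\WW\To H_2(\VV)\oplus H_2(\HH;\Z^w)\qquad\text{and}\qquad
\tau'\colon\ker d\To\coker\tau .$$

Section \ref{sec:books} contains two lemmas on open books. In Section
\ref{sec:tori} we prove our main result.

\begin{theorem}\label{thm:main}
For every discrete group $\pi$ there is a natural exact sequence
$$\ker d\stackrel{\tau'}{\To}\coker\tau\To\rSK_4(B\pi)\To0 .$$
\end{theorem}

The components of $LB\pi$ are the classifying spaces of the centralizers in $\pi$.
In Section \ref{sec:local} we apply the theorem to two classes of groups with small
centralizers.

\begin{theorem}\label{thm:csa}
Let $\pi$ be a torsion-free group whose maximal abelian subgroups are malnormal.
Then $\rSK_4(B\pi)$ is the quotient of $H_4(\pi)$ by the classes of 4-tori. In
particular $\rSK_4(B\pi)=H_4(\pi)$ if $\pi$ is torsion-free and hyperbolic.
\end{theorem}

Modulo torsion, the last assertion also follows from \cite{BN} and Mineyev's theorem
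on bounded cohomology \cite{Mineyev}. For finite groups only torsion is left, and
there can be a great deal of it.

\begin{theorem}\label{thm:finite}
Every finite abelian group embeds in $\rSK_4(BG)$ for some finite nilpotent group
$G$ of class two.
\end{theorem}

Finally, in Section \ref{sec:general} we pass from groups to arbitrary spaces.

\begin{theorem}\label{thm:general}
For a connected CW complex $X$ with fundamental group $\pi$, the map
$\rSK_4(X)\to\rSK_4(B\pi)$ is injective. Hence $\rSK_4(X)$ is the image of $H_4(X)$
in the cokernel of the map $\tau'$ of Theorem \ref{thm:main}.
\end{theorem}

\section{Transgression from the Loop Space}\label{sec:trans}

Manifolds are smooth and compact, and homology is integral unless other coefficients
are shown. We write $\T\subset\C$ for the unit circle, $C_2=\{\pm1\}\subset\T$, and
$r\in O(2)$ for complex conjugation. Spaces with a group action are tacitly replaced
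by equivariant CW approximations. For a map $A\to Z$ we write $H_*(Z,A)$ for the
homology of its mapping cylinder relative to $A$.

\subsection{Vertical and horizontal manifolds}

We need two kinds of manifolds fibred by circles. The fibres of the first kind will
later be transverse to the pages of an open book, and those of the second kind will
lie in the pages.

\begin{definition}
A \emph{vertical manifold} is an oriented manifold $P$ with an action of $\T$ whose
isotropy groups lie in $C_2$, and such that the fixed set of $C_2$ is empty or of
codimension two. Its \emph{base} is $P/\T$.

A \emph{horizontal manifold} is an oriented manifold $P$ given as the total space of
a circle bundle with structure group $O(2)$. Its base need not be orientable.
\end{definition}

In both cases the base is a manifold. The preimages of its points are embedded
circles, which we call the \emph{fibres}.

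\subsection{The primary transgression}

The group $O(2)$ acts on $LX=\mathrm{Map}(\T,X)$ by precomposition, and the
evaluation $e\colon LX\to X$ at $1$ is invariant under $r$. Let $E$ be a contractible
free $\T/C_2$-complex and put
$$Y=LX\times E,\qquad \VV=Y/\T,\qquad \HH=LX\times_{O(2)}EO(2).$$
The determinant defines a local system $\Z^w$ on $\HH$.

The projection $Y/C_2\to\VV$ is a principal circle bundle. We compose its Gysin map
with the transfer of the involution \cite[III.2]{Bredon}, which sends a cell of
$Y/C_2$ to the sum of a lift and its translate, and then with $e$:
$$\tau_v\colon H_n(\VV)\To H_{n+1}(Y/C_2)\To H_{n+1}(Y)\To H_{n+1}(X).$$
The projection $LX\times_{\langle r\rangle}EO(2)\to\HH$ is a circle bundle with
orientation character $w$. Its Gysin map followed by $e$ gives
$$\tau_h\colon H_n(\HH;\Z^w)\To H_{n+1}(LX\times_{\langle r\rangle}EO(2))\To H_{n+1}(X).$$
These transfers are natural for pairs, and we choose the signs so that they commute
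with the boundary maps. We set $\tau=\tau_v+\tau_h$ for $n=3$.

Let $P$ be a vertical manifold with base $B$ and let $f\colon P\to X$ be a map.
Sending $x$ to the loop $s\mapsto f(xs)$ defines an equivariant map $P\to LX$.
Together with a classifying map $P/C_2\to E$ it gives an equivariant map $P\to Y$,
and so a map $B\to\VV$. Conversely, an equivariant map $P\to Y$ determines $f$ by
evaluation. In the same way a horizontal manifold over $X$ amounts to a map $B\to\HH$
with an identification of the pullback of $\Z^w$ with the orientation system of $B$.
In both cases we orient $B$ so that the transfer carries $[B,\partial B]$ to
$[P,\partial P]$; that it does so up to sign can be checked near a regular fibre. In
particular, for $P$ closed, $\tau_v$ or $\tau_h$ sends the class of $B$ to $f_*[P]$.

\begin{lemma}\label{lem:bordism}
\begin{enumerate}
\item Every class in $H_3(\VV)$ is the class of the base of a closed vertical
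4-manifold over $X$.
\item A closed vertical 3-manifold over $X$ whose base is zero in $H_2(\VV)$ bounds
a vertical manifold over $X$.
\end{enumerate}
The same statements hold for horizontal manifolds and $H_*(\HH;\Z^w)$.
\end{lemma}

\begin{proof}
Since $\Omega_1=\Omega_2=\Omega_3=0$, the $w$-twisted oriented bordism of $\HH$
agrees with $H_*(\HH;\Z^w)$ in degrees at most three. This is the horizontal case.

For a $\T$-space $Z$ let $S_n(Z)$ be the bordism group of closed vertical
$(n+1)$-manifolds with an equivariant map to $Z$. A regular level set of an invariant
function on a vertical manifold is again vertical. So the usual argument \cite{CF}
shows that $S_*$ is an equivariant homology theory. The class of the base gives a
transformation of homology theories $S_n(Z)\to H_n(Z/\T)$. We must show that for
$Z=Y$ it is bijective for $n\leq2$ and surjective for $n=3$. By induction over the
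cells it suffices to prove this for the orbits $\T$ and $\T/C_2$.

We have $S_n(\T)=\Omega_n$. The group $S_n(\T/C_2)$ is the bordism group of closed
oriented $n$-manifolds with an orientation-preserving involution whose fixed set is
empty or of codimension two. For $n=0$ it is $\Z$, generated by a free orbit. For
$n=1$ it is zero, because the half turn of a circle extends to the disc. For $n=2$
the number of fixed points is even, and they can be removed in pairs by attaching
equivariant 1-handles. The resulting free involution bounds, since
$\Omega_2(BC_2)=H_2(C_2)=0$. Surjectivity for $n=3$ is trivial on orbits.
\end{proof}

\subsection{Walls and the secondary transgression}

For $\varepsilon=\pm1$ consider the oriented flat 3-manifold
$$W_\varepsilon=(\T\times\T\times\R)\big/\,(x,y,s+1)\sim(x^\varepsilon,y^\varepsilon,s).$$
It fibres over the circle by $\theta=e^{2\pi is}$, and it has two \emph{standard
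structures}.
\begin{itemize}
\item The flow along the $s$-axis makes it a vertical manifold. For $W_+$ the period
is $1$ and the base is a torus. For $W_-$ the period is $2$, there are four orbits
with isotropy $C_2$, and the base is a sphere.
\item The circles in the $x$-direction make it a horizontal manifold. The base is a
torus for $W_+$ and a Klein bottle for $W_-$.
\end{itemize}

\begin{definition}
A \emph{wall} in $X$ is a sign $\varepsilon$ with a homotopy class of maps
$W_\varepsilon\to X$. We denote by $\WW$ the free abelian group on the walls. The map
$$d\colon\WW\To H_2(\VV)\oplus H_2(\HH;\Z^w)$$
sends a wall to the classes of its two bases.
\end{definition}

For $X=B\pi$ the walls are the conjugacy classes of solutions of \eqref{eq:triples}.

Let $x\in\ker d$. Represent it by a map $W\to X$, where $W$ is a disjoint union of
copies of $W_\pm$ with either orientation, and let $S_v$ and $S_h$ be the two bases
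of $W$. Since $dx=0$, there are classes
$$c_v\in H_3(\VV,S_v),\qquad c_h\in H_3(\HH,S_h;\Z^w)$$
with boundaries $[S_v]$ and $[S_h]$. Their transgressions lie in $H_4(X,W)$ and both
have boundary $[W]$. As $H_4(W)=0$, their difference is an element of $H_4(X)$. We
define
$$\tau'(x)=\tau_v(c_v)-\tau_h(c_h)\ \in\ H_4(X)/\im\tau .$$
Another choice of $c_v$ and $c_h$ changes the difference by an element of $\im\tau$.
The construction is additive under disjoint union. It gives zero on two oppositely
oriented copies of the same wall, since there we can take for $c_v$ and $c_h$ the
bases of a cylinder. Hence $\tau'$ is a well defined homomorphism.

We write $\TT(X)\subset H_4(X)$ for the preimage of $\im\tau'$. It is natural in $X$,
and it has the following geometric description.

\begin{definition}
A \emph{bipartite manifold} is a closed oriented 4-manifold $N=P_v\cup_W(-P_h)$,
where $P_v$ is vertical, $P_h$ is horizontal, and $W=\partial P_v=\partial P_h$ is a
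possibly empty union of copies of $W_\pm$ with their standard structures and either
orientation. The components of $P_v$ and $P_h$ are the \emph{pieces} of $N$.
\end{definition}

\begin{proposition}\label{prop:cycles}
The subgroup $\TT(X)$ consists of the classes $f_*[N]$ with $N$ bipartite and
$f\colon N\to X$ arbitrary.
\end{proposition}

\begin{proof}
Given $N$ and $f$, the restriction of $f$ to $W$ defines an element $x\in\WW$. The
bases of $P_v$ and $P_h$ show that $dx=0$, and they provide classes $c_v,c_h$ with
$\tau_v(c_v)-\tau_h(c_h)=f_*[N]$.

Conversely, let $W\to X$ represent $x\in\ker d$. By Lemma \ref{lem:bordism}(2) it
bounds both a vertical and a horizontal manifold over $X$. Their union represents an
element of the coset $\tau'(x)$. By Lemma \ref{lem:bordism}(1) we reach every other
element of the coset by adding closed pieces.
\end{proof}

\section{Open Books}\label{sec:books}

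An \emph{open book} on a manifold $N$ consists of a closed submanifold $Z$ of
codimension two in the interior, a tubular neighborhood $Z\times D^2$, and a
submersion $\theta\colon N\setminus Z\to\T$. We ask that $\theta$ be a submersion on
$\partial N$ and that it be the angular coordinate on $Z\times(D^2\setminus0)$. We
call $Z$ the \emph{binding} and the fibres of $\theta$ the \emph{pages}. The first
lemma is well known \cite{KKNO,Neumann}.

\begin{lemma}\label{lem:book}
If a closed oriented 4-manifold $N$ has an open book, then $f_*[N]\in\FF(X)$ for
every map $f\colon N\to X$.
\end{lemma}

\begin{proof}
Deform $f$ so that on $Z\times D^2$ it factors through $Z$. Let $N_0$ be the
complement of the interior of $Z\times D^2$ and let $Q=\theta^{-1}(1)\cap N_0$. The
manifold $N'=N_0\cup_{Z\times\T}(Q\times\T)$ fibres over the circle. Extend
$f|_{N_0}$ to it by means of the projection $Q\times\T\to Q$. The classes of $N$ and
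$N'$ in $H_4(X)$ differ by the class of $\partial(Q\times D^2)\to Q\to X$, which is
zero.
\end{proof}

Every closed connected 3-manifold has an open book with non-empty binding. This is
due to Alexander \cite{Alexander} in the orientable case and to Berstein and Edmonds
\cite{BE} in the non-orientable case. We need a version with boundary.

\begin{lemma}\label{lem:relative}
Let $B$ be a 3-manifold, orientable or not, whose boundary components are circle
bundles $\theta_i\colon S_i\to\T$. For all sufficiently large integers $k_i$ there is
an open book on $B$ that restricts to $\theta_i^{k_i}$ on $S_i$.
\end{lemma}

\begin{proof}
We may assume that $B$ is connected. Fill each $S_i$ with the associated disc bundle.
We get a closed manifold $\bar B$ containing the oriented link $L=\bigcup L_i$ of the
zero sections. Choose an open book $\theta$ on $\bar B$ with non-empty binding. It
suffices to move $L$ by an isotopy so that $\theta$ restricts on $L_i$ to a covering
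of degree $k_i$. Indeed, $L$ then has a tubular neighborhood whose discs lie in
pages, and by the uniqueness of tubular neighborhoods its complement is $B$ with the
required boundary values.

We recall Alexander's braiding argument \cite{Alexander}, to make clear that it uses
no orientation of $\bar B$. Allowing corners, we may assume that $L$ misses the
binding and is a finite union of arcs transverse to the pages, along each of which
$\theta$ turns by less than half a circle. Let $\alpha$ be one of these arcs on which
$\theta$ decreases. A \emph{tooth} over a subarc of $\alpha$ is an embedded triangle
that has this subarc as base, has its apex on the binding, meets $L$ only in its base,
and is swept out by arcs running in the pages from the base to the apex.

A page meets $L$ in finitely many points, and each of its components reaches the
binding. So every $x\in\alpha$ is joined to the binding by an arc in its page that
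misses the rest of $L$. Every such arc extends to a tooth over a neighborhood of $x$.
Any two such arcs from $x$ are connected by a finite sequence of them in which
consecutive terms meet only at $x$, as one sees by surgery at the first intersection
point and induction on the number of intersections. Cover $\alpha$ by finitely many
teeth, use these sequences to insert thin teeth at the division points, and move the
apexes apart. We obtain a subdivision of $\alpha$ carrying teeth that are disjoint
except for the division points.

Push each subarc across its tooth and across a small normal disc of the binding at
the apex. The new subarc runs in a page towards the binding, goes positively around
it, and comes back in a page. After a small perturbation $\theta$ increases along it,
so we have removed the decreasing arc $\alpha$. Repeating this and rounding the
corners, we make $L$ positively transverse to the pages. Finally, if we create a very
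short decreasing arc on $L_i$ and remove it with a single tooth, the degree of $L_i$
grows by one. So all large degrees occur.
\end{proof}

\section{Mapping Tori}\label{sec:tori}

We now come to Theorem \ref{thm:main}, which we restate as follows.

\begin{theorem}\label{thm:equal}
For every discrete group $\pi$ we have $\FF(B\pi)=\TT(B\pi)$.
\end{theorem}

The two inclusions are Propositions \ref{prop:TinF} and \ref{prop:FinT}.

\subsection{From the loop space to mapping tori}

\begin{proposition}\label{prop:TinF}
$\TT(X)\subset\FF(X)$ for every $X$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:cycles} and Lemma \ref{lem:book} it is enough to construct
an open book on a bipartite manifold $P_v\cup_W(-P_h)$. For a large integer $k$ define
$\Theta\colon W\to\T$ to be $\theta^{2k}$ on the copies of $W_+$ and $\theta^k$ on the
copies of $W_-$. We extend $\Theta$ to both sides, keeping it a product on a collar
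of $W$.

The function $\theta$ is constant on the horizontal fibres, and it makes each
boundary component of the base of $P_h$ a circle bundle over $\T$. By Lemma
\ref{lem:relative}, $\Theta$ extends to an open book on this base. We pull it back to
$P_h$.

For the vertical action we have $\Theta(xs)=s^{2k}\Theta(x)$. The functions
$p\colon P_v\to\C$ with $p(xs)=s^{2k}p(x)$ are the sections of a complex line bundle
over $P_v/\T$, because $2k$ is even. The orbits with isotropy $C_2$ form a 1-manifold
in the base, so $\Theta$ extends to such a function without zeros on a neighborhood of
them. Extend it over the remaining free orbits so that $0$ is a regular value. Then
$p/|p|$ is an open book with binding $p^{-1}(0)$, since its derivative along the
orbits is nowhere zero.
\end{proof}

\subsection{Irreducible fibres}

We write $M_\varphi$ for the mapping torus of a diffeomorphism $\varphi$ of $M$. Like
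Bucher and Neofytidis \cite{BN}, we study it through the prime and torus
decompositions of $M$. Since we want integral classes, we cannot replace $\varphi$ by
a power or pass to finite covers. We refer to \cite{AFW} for the geometrization
theorem and the torus decomposition.

A \emph{Seifert manifold} is an oriented manifold with a foliation by circles that is
tangent to the boundary and has finite holonomy groups. A leaf is \emph{exceptional}
if its holonomy is non-trivial, and the order of the holonomy is its multiplicity. In
dimension four the holonomy acts on a transversal by rotations. So the leaf space is a
3-manifold, in which the exceptional leaves form properly embedded arcs and circles of
constant multiplicity. The mapping torus of an orientation-preserving diffeomorphism
of a 3-manifold is a Seifert manifold in two situations.
\begin{itemize}
\item If the diffeomorphism is periodic, we take the orbits of the suspension flow.
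These leaves are oriented.
\item If it preserves a Seifert fibration, we take the fibres. No exceptional leaf
lies on the boundary.
\end{itemize}

We will use the following standard fact.

\begin{itemize}
\item[$(*)$] Every Seifert fibration of an oriented flat torus bundle over the circle
is isotopic to a \emph{linear} one, whose leaves are the geodesics in a rational
direction invariant under the linear holonomy.
\end{itemize}

Indeed, the regular fibre generates a normal cyclic subgroup, which therefore consists
of translations in such a direction. The quotient has no finite normal subgroup, so
this subgroup is also the fibre subgroup of the linear fibration. The identity of the
fundamental group is then induced by a diffeomorphism taking one fibration to the
other \cite{LR}, and this is isotopic to the identity \cite{Waldhausen}.

On $W_+$ all rational directions occur. On $W_-$ we have the axis and the rational
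directions in the $(x,y)$-plane. If the monodromy has order at least three we have
only the axis.

\begin{lemma}\label{lem:cut}
Let $\varphi$ be an orientation-preserving diffeomorphism of a closed oriented
irreducible 3-manifold $M$. Then $M_\varphi$ is homotopy equivalent to a closed
manifold that can be cut along disjoint copies of $W_\pm$ into Seifert manifolds, each
of which has oriented leaves or has no exceptional leaf on its boundary.
\end{lemma}

\begin{proof}
By geometrization the following cases cover all possibilities.

(a) \emph{$M$ is hyperbolic, spherical, or the flat manifold with $b_1=0$.} Then
$\varphi$ is homotopic to a periodic diffeomorphism, and no cut is needed. For
hyperbolic $M$ this is Mostow rigidity. For spherical $M$, $\varphi$ is isotopic to an
isometry \cite{McC02}, and every component of a compact Lie group contains an element
of finite order. In the flat case $\varphi$ is homotopic to an affine map, and the
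affine group of this manifold is finite.

(b) \emph{$M$ is any other Seifert fibred manifold, except the 3-torus.} Then
$\varphi$ is homotopic to a diffeomorphism that preserves a Seifert fibration, and
again no cut is needed. If $M$ is not flat this is \cite[Thm.~3.9]{Scott}. If $M$ is
flat, its linear holonomy is a non-trivial group of rotations about one axis, and
affine maps preserve the direction of this axis.

(c) \emph{$M$ is the 3-torus.} Cutting $M_\varphi$ along a fibre gives $W_+\times I$.

(d) \emph{$M$ is a torus bundle with Anosov monodromy $A$.} The subgroup $\Z^2$ of the
fibre is characteristic in $\pi_1M$. So $\pi_1M_\varphi$ is an extension of
$\langle a,t\mid tat^{-1}=a^{\pm1}\rangle$ by $\Z^2$, with an action $\rho$ such that
$\rho(a)=A$. Thus $M_\varphi$ is homotopy equivalent to a torus bundle over a torus or
a Klein bottle.

In the first case $\rho$ takes values in the centralizer $\{\pm1\}\times\Z$ of $A$ in
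$GL_2(\Z)$. Some essential simple closed curve has monodromy $\pm1$, and cutting over
it gives $W_\pm\times I$. In the second case the base is the union of two M\"obius
bands with cores $t$ and $ta$. The matrices $\rho(t)$ and $\rho(ta)$ exchange the
eigenlines of $A$, so their squares are $\pm1$. Over each band we therefore have the
mapping torus of a periodic diffeomorphism of $T^2\times I$, with boundary $W_\pm$.

(e) \emph{$M$ has a non-empty minimal torus decomposition and is not a torus bundle.}
We may assume that $\varphi$ preserves a tubular neighborhood of the tori. The
complementary parts are hyperbolic or Seifert fibred, and none of them is
$T^2\times I$. On a hyperbolic part the first return map of $\varphi$ is isotopic to a
periodic one, by Mostow--Prasad rigidity and \cite{Waldhausen}. On a Seifert part it is
isotopic to a fibre-preserving one \cite[VI.18]{Jaco}. This includes the twisted
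$I$-bundle over the Klein bottle, whose two fibrations have different bases and so
cannot be exchanged. We obtain Seifert structures on the corresponding parts of
$M_\varphi$.

The first return map acts with finite order on the first homology of each torus. This
is clear if a hyperbolic part is adjacent to it. Otherwise a power of the map preserves
the slopes of the fibres on both sides, and these are different by minimality. So the
first return map of each neighborhood $T^2\times I$ is also isotopic to a periodic one,
and there we use the suspension flow.

We have cut $M_\varphi$ into Seifert manifolds along oriented torus bundles with
monodromy of finite order. Suppose that one of these monodromies has order at least
three. It preserves no slope, so both sides carry suspension flows. By $(*)$ both
induced fibrations are isotopic to the one along the axis. Their orientations agree,
since both are positive over the base circle of $M_\varphi$. After an isotopy we can
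therefore undo this cut, and the leaves remain oriented. Only cuts along $W_\pm$ are
left.
\end{proof}

\begin{lemma}\label{lem:bip}
A closed oriented 4-manifold with a decomposition as in Lemma \ref{lem:cut} is
diffeomorphic to a bipartite manifold.
\end{lemma}

\begin{proof}
Consider a circle of exceptional leaves in one of the leaf spaces. The preimage $U$ of
a tubular neighborhood is a bundle of solid tori over a circle. Its monodromy preserves
the orientation, the slope of the meridian, and the different slope of the regular
leaves. So it acts by $\pm1$ on the first homology of the boundary torus, and it is
isotopic to the identity or to the map $(u,v)\mapsto(\bar u,\bar v)$ of $\T\times D^2$.
Thus $\partial U\cong W_\pm$. We cut along $\partial U$ and give $U$ the new leaves
$\T\times\{v\}$, none of which is exceptional.

Do this for all such circles. The remaining exceptional leaves form arcs that end on
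copies of $W_\pm$. By $(*)$ they have multiplicity two, and by hypothesis they occur
only in parts with oriented leaves. Use $(*)$ to make the foliation of each part linear
on the boundary. Choose a metric that is a flat product near the boundary, and
parametrize the leaves proportionally to arc length. The parts without exceptional
leaves become horizontal manifolds, and the others become vertical manifolds.

Each cut $W$ now carries two linear structures, each of them vertical or horizontal.
Call a vertical and a horizontal linear structure \emph{adjacent} if an affine
automorphism of $W$ takes them to the standard pair. We claim that any two linear
structures are joined by a chain of adjacent ones.

On $W_+$ a vertical structure is a primitive vector of $\Z^3$ and a horizontal one is a
primitive vector up to sign. They are adjacent when the two vectors are part of a
basis. Any two primitive vectors are joined by a chain of such pairs, because
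elementary matrices generate $SL_3(\Z)$. The chain can be taken of either parity,
because the three vectors of a basis form a triangle.

On $W_-$ the vertical structures are the two orientations of the axis, and the
horizontal ones are the rational directions in the $(x,y)$-plane. Every vertical
structure is adjacent to every horizontal one, as we see by using $SL_2(\Z)$ and the
map $s\mapsto-s$.

This proves the claim. At each cut, insert a collar $W\times I$ with the product
structure for every intermediate term of the chain. The result is bipartite.
\end{proof}

\subsection{From mapping tori to the loop space}

\begin{proposition}\label{prop:FinT}
$\FF(B\pi)\subset\TT(B\pi)$ for every discrete group $\pi$.
\end{proposition}

\begin{proof}
A closed connected oriented 4-manifold that fibres over the circle is of the form
$M_\varphi$ with $M$ connected. Put $G=\pi_1M$ and $\Gamma=\pi_1M_\varphi=G\rtimes\Z$.
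Every map $M_\varphi\to B\pi$ factors through $B\Gamma$ up to homotopy. So it suffices
to show that the class $[M_\varphi]\in H_4(\Gamma)$ lies in $\TT(B\Gamma)$. For $M$
irreducible this follows from Lemmas \ref{lem:cut} and \ref{lem:bip} and Proposition
\ref{prop:cycles}.

In general $M$ is a connected sum of copies of $S^1\times S^2$ and of irreducible
manifolds $M_i$ with non-trivial fundamental groups $G_i$. Each $M_i$ is aspherical or
spherical, so $H_4(G_i)=0$ and hence $H_4(G)=0$. The Wang homomorphism
$$\partial\colon H_4(\Gamma)\To H_3(G)=\bigoplus_iH_3(G_i)$$
is therefore injective. It sends $[M_\varphi]$ to $\sum_i[M_i]$.

By \cite{McC86}, $\varphi$ is isotopic to a composite of diffeomorphisms preserving the
summands, interchanges of diffeomorphic summands, spins of the summands
$S^1\times S^2$, and slides. Each of these carries every $G_i$ to a conjugate of some
$G_j$, by an isomorphism that is induced up to conjugation by an orientation-preserving
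diffeomorphism $M_i\to M_j$. Thus $\varphi$ has the same property, and it permutes the
indices.

Choose an index $i$ in an orbit $O$ of this permutation, and let $l=|O|$. Up to
conjugation, $\varphi^l$ acts on $G_i$ as an orientation-preserving diffeomorphism
$\psi$ of $M_i$ does. This gives a homomorphism $\pi_1((M_i)_\psi)\to\Gamma$ that
extends the inclusion of $G_i$ and covers multiplication by $l$ on $\Z$. Let
$y_O\in H_4(\Gamma)$ be the image of the fundamental class. By the irreducible case
$y_O\in\TT(B\Gamma)$. Moreover
$$\partial y_O=(1+\varphi_*+\dots+\varphi_*^{l-1})[M_i]=\sum_{j\in O}[M_j].$$
Since $\partial$ is injective, $[M_\varphi]=\sum_Oy_O$.
\end{proof}

This completes the proof of Theorems \ref{thm:equal} and \ref{thm:main}.

\section{Localization at the Centralizers}\label{sec:local}

The fundamental group of a piece conjugates the regular fibre to itself or to its
inverse, and the regular fibres of two adjacent pieces commute in their common wall.
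These conditions restrict a map to a classifying space, unless the map kills the
fibres. The next lemma shows that the pieces where this happens can be ignored.

Let $N$ be bipartite, let $A$ be a group, and let $f\colon N\to BA$ be a map. Call a
piece \emph{inert} if all its fibres, including the exceptional ones, are
null-homotopic in $BA$. Let $N_1,\dots,N_s$ be the components of the union of the
pieces that are not inert. Let $Q_i$ be the quotient of $\pi_1N_i$ by the normal closure
of the loops that lie in a single piece and are null-homotopic in $BA$. The map $f$
induces homomorphisms $Q_i\to A$.

\begin{lemma}\label{lem:local}
The class $f_*[N]$ lies in the sum of the images of $H_4(Q_i)\to H_4(A)$.
\end{lemma}

\begin{proof}
Thicken the walls to collars, so that the inert pieces are disjoint. If $P$ is a piece
with base $B$, then $\pi_1B$ is the quotient of $\pi_1P$ by the normal closure of the
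fibres. So we can deform $f$ until it factors through the base on every inert piece.
Then $f$ factors through the space $N^*$ obtained by collapsing the inert pieces to
their bases.

The space $N^*$ is made of three kinds of parts: the 3-dimensional bases; the spaces
$N_i^*$ obtained from $N_i$ by attaching the mapping cylinders of the projections of its
boundary walls; and the double mapping cylinders of the walls between two inert pieces.
These parts meet along surfaces, so $H_4(N^*)$ is the sum of their fourth homology
groups.

The bases contribute nothing. A double mapping cylinder has cyclic fundamental group,
since the generators $a$ and $t$ of \eqref{eq:triples} are killed in it. As $H_4$ of a
cyclic group is zero, it contributes nothing to $H_4(A)$. Finally, $\pi_1N_i^*$ is
obtained from $\pi_1N_i$ by killing loops in $\partial N_i$ that are null-homotopic in
$BA$. So $N_i^*\to BA$ factors through $BQ_i$ up to homotopy.
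\end{proof}

\begin{example}
The secondary transgression cannot be omitted. Let $\pi=\Z^3\rtimes\Z$, where the
generator acts by a matrix in $SL_3(\Z)$ that has no root of unity as an eigenvalue. The
normalizer of a non-trivial cyclic subgroup of $\pi$ is isomorphic to $\Z^3$ or $\Z$.
Lemmas \ref{lem:bordism} and \ref{lem:local}, applied to closed pieces, give $\tau=0$.
But $B\pi$ is itself a mapping torus, so $\tau'$ maps onto $H_4(\pi)=\Z$.
\end{example}

\subsection{Malnormal centralizers}

\begin{proof}[Proof of Theorem \ref{thm:csa}]
Tori fibre over the circle, so their classes lie in $\FF(B\pi)$. Conversely, by Theorem
\ref{thm:equal} and Proposition \ref{prop:cycles}, an element of $\FF(B\pi)$ has the
form $f_*[N]$ with $N$ bipartite. We apply Lemma \ref{lem:local} with $A=\pi$.

As $\pi$ is torsion-free, the regular fibre of a piece that is not inert has non-trivial
image. By malnormality this image lies in a unique maximal abelian subgroup. In this way
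every lift of a piece to the universal cover of $N_i$ determines a maximal abelian
subgroup of $\pi$. Adjacent lifts determine the same one, since their fibres commute.
Hence all lifts determine the same subgroup $A_i$. The image of $\pi_1N_i$ normalizes
$A_i$, and so it is contained in $A_i$. Therefore $f_*[N]$ comes from the groups
$H_4(A_i)=\Lambda^4A_i$, which are generated by tori.

In a torsion-free hyperbolic group the maximal abelian subgroups are cyclic and
malnormal, and the last assertion follows.
\end{proof}

\subsection{Finite groups}

As in Saltman's examples in degree two \cite{Saltman}, we use $p$-groups of class two.
Ours are modelled on the Suzuki 2-groups of Higman \cite{Higman}.

Fix a prime $p$ and integers $j\geq1$ and $n\geq4$. Put $q=p^j$ and $V=(\Z/q^3)^n$, and
identify $V/pV$ with the field of $p^n$ elements. Choose a bilinear map
$\beta\colon V\times V\to V$ that reduces modulo $p$ to $(x,y)\mapsto xy^p$. Let $G$ be
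the set $V\times V$ with the product
$$(x,u)(y,v)=(x+y,\ u+v+\beta(x,y)).$$
We write $\bar g\in V$ for the first coordinate of $g\in G$. Two elements $g,h$ commute
if and only if $\omega(\bar g,\bar h)=0$, where $\omega(x,y)=\beta(x,y)-\beta(y,x)$.

Let $A=V/qV=(\Z/q)^n$ and let $\phi\colon G\to A$ be the projection. Denote the
coordinates of $A$ by $\xi_1,\dots,\xi_n\in H^1(A;\Z/q)$. Evaluating the products
$\xi_a\xi_b\xi_c\xi_e$ with $a<b<c<e$ gives a homomorphism
$$\kappa\colon H_4(A)\To(\Z/q)^{R},\qquad R=\binom n4 .$$
It is surjective, as the coordinate tori show.

\begin{proposition}\label{prop:vanish}
The homomorphism $2\kappa\phi_*$ vanishes on $\FF(BG)$.
\end{proposition}

\begin{proof}
Let $x\in V\setminus pV$. In the field $V/pV$ the equation $xy^p=x^py$ holds only for
$y\in\mathbb F_px$. So the map $\omega(x,-)\colon V/\langle x\rangle\to V$ is injective
modulo $p$, and hence it is split injective. Therefore, for $0\leq s\leq 3j$,
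\begin{equation}\label{eq:split}
\omega(x,y)\in p^sV\quad\Longrightarrow\quad y\in\langle x\rangle+p^sV .
\end{equation}

Call $z\in G$ \emph{shallow} if $\bar z=p^ix$ with $x\notin pV$ and $i\leq j$. Then $x$
is determined modulo $q^2V$, so it generates a well defined cyclic summand $\ell(z)$ of
$A$. This summand does not change if we conjugate or invert $z$. We have the following
three properties.
\begin{enumerate}
\item If $\phi(t)\neq0$, then $t$ and $t^2$ are shallow. This is clear.
\item If $z$ is shallow and $gzg^{-1}=z^{\pm1}$, then $\phi(g)\in\ell(z)$. Indeed
$2\bar z\neq0$, so the sign is $+$. Then $p^i\omega(x,\bar g)=0$, and \eqref{eq:split}
applies with $s=2j$.
\item If $z$ and $z'$ are shallow and commute, then $\ell(z)=\ell(z')$. Indeed, with
$\bar z'=p^{i'}x'$ we have $p^{i+i'}\omega(x,x')=0$, and \eqref{eq:split} applies with
$s=j$.
\end{enumerate}

An element of $\FF(BG)$ is represented by a map $N\to BG$ with $N$ bipartite. We apply
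Lemma \ref{lem:local} to the composite $N\to BA$. By (1), the regular fibre of a piece
that is not inert maps to a shallow element $z$. By (2), the fundamental group of the
piece maps into $\ell(z)\subset A$. By (3), this summand $\ell$ is the same for all the
pieces of one component $N_i$.

Write $A=\ell\oplus A'$. The homomorphism $Q_i\to A'$ is trivial on all the pieces, so it
factors through the fundamental group $F$ of the dual graph of $N_i$. Hence $Q_i\to A$
factors through $\ell\times F$. On this group each $\xi_a$ is the sum of a class from $F$
and a multiple of a generator $\eta$ of $H^1(\ell;\Z/q)$. Since $F$ is free, the product
of two classes of degree one from $F$ is zero. So a product of four of the $\xi_a$ is a
multiple of $\eta^3$. It is killed by $2$, because $2\eta^2=0$.
\end{proof}

\begin{proposition}\label{prop:index}
The image of $\phi_*\colon H_4(G)\to H_4(A)$ has index at most $p^{m^3}$, where $m=6jn$.
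\end{proposition}

\begin{proof}
The group $G$ has order $p^m$, so $\phi$ is a composite of at most $m$ surjections
$G'\to G''$ with central kernel $\Z/p$. In the Lyndon--Hochschild--Serre spectral
sequence of such an extension, the differentials leaving $H_4(G'')$ land in subquotients
of
$$H_2(G'';\Z/p),\qquad H_1(G'';H_2(\Z/p))=0,\qquad H_0(G'';H_3(\Z/p))=\Z/p .$$
The group $G''$ has a power-commutator presentation with at most $m(m-1)/2$ relations,
and this number bounds the dimension of $H_2(G'';\Z/p)$. So the image of $H_4(G')$ has
index at most $p^{m^2}$ in $H_4(G'')$. The index of the image of a composite is at most
the product of the indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Proposition \ref{prop:index}, the image of $\kappa\phi_*$ has index at most $p^{m^3}$
in $(\Z/q)^R$. For fixed $j$ the number
$$R-m^3=\binom n4-216j^3n^3$$
tends to infinity with $n$. When it is positive, the theorem on elementary divisors shows
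that this image contains a copy of $(\Z/q)^{R-m^3}$. By Proposition \ref{prop:vanish}, the
map $2\kappa\phi_*$ factors through $\rSK_4(BG)$. So $(\Z/p^{j-1})^{R-m^3}$ is a
subquotient of the finite abelian group $\rSK_4(BG)$, and hence it is isomorphic to a
subgroup. As $j$ and $n$ are arbitrary, the theorem follows for abelian $p$-groups.

For a general finite abelian group take the product of the groups $G_p$ found for its
primary parts. Each $\rSK_4(BG_p)$ is a $p$-group and a direct summand of the group
$\rSK_4$ of the product.
\end{proof}

\begin{rem}
By surgery, every class in $H_4(G)$ is represented by a closed oriented 4-manifold of
signature zero with fundamental group $G$. So for each prime $p$ there is such a manifold
whose fundamental group is a finite $p$-group and which receives no map of degree prime to
$p$ from a mapping torus. Its simplicial volume is zero.
\end{rem}

\section{General Spaces}\label{sec:general}

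It remains to see that the higher homotopy groups of $X$ produce no further invariants.
The reduction of cutting and pasting to the fundamental group goes back to Neumann
\cite{Neumann}. The stable classification of 4-manifolds has been applied to it by Kreck,
in the appendix of \cite{LLK}, and by Vlierhuis \cite{Vlierhuis}. We give a proof along
these lines of the statement that we need.

We use the following case of Kreck's theorem \cite{Kreck}. Let two closed connected
oriented 4-manifolds have non-spin universal covers and equal signatures. Suppose that an
isomorphism of their fundamental groups matches the images of their fundamental classes in
group homology. Then they become diffeomorphic after connected sums with copies of
$S^2\times S^2$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $c\colon X\to B\pi$ be the classifying map, and let $\alpha\in H_4(X)$ satisfy
$c_*\alpha\in\FF(B\pi)$. We have to show that $\alpha\in\FF(X)$. The groups involved are
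the colimits of the corresponding groups for the finite connected subcomplexes of $X$. So we
may assume that $X$ is finite, and then $\pi$ is finitely presented. By surgery we can write
$\alpha=f_*[N]$, where $N$ is connected, has signature zero, and $f$ induces an isomorphism
of fundamental groups.

Write $c_*\alpha$ as the sum of the classes of mapping tori $T_i\to B\pi$ with connected
fibres, and choose a section $s_i$ of each of them. Let $D$ be a connected sum of copies of
$S^1\times S^2$ with a map to $B\pi$ that is surjective on fundamental groups. The composite
$D\times\T\to D\to B\pi$ represents zero in $H_4(\pi)$. The bundle $D\times\T\to\T$ has
disjoint sections $s_i'$ that are homotopic in $B\pi$ to the $s_i$. Form the fibrewise
connected sum of $D\times\T$ with all the $T_i$ along these sections. We obtain a connected
mapping torus $T\to B\pi$ that represents $c_*\alpha$ and is surjective on fundamental
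groups. It has a section $s$, coming from a constant section of $D\times\T$, that is
null-homotopic in $B\pi$.

The kernel of $\pi_1T\to\pi$ is normally generated by $s$ and finitely many other elements.
Multiplying these by powers of $s$, we may assume that they have degree one over $\T$. By
homotopy lifting and general position they are represented by disjoint sections. Perform
surgery on all these sections, including $s$. Each surgery replaces a copy of $\T\times D^3$
by $D^2\times S^2$, and the projection to $\T$ extends to an open book with binding
$0\times S^2$. The result $N'$ is an open book with fundamental group $\pi$, signature zero,
and class $c_*\alpha$.

Parallel copies of $s$ are null-homotopic in $N'$. Surgery on one of them gives again an open
book. According to the framing, its effect is a connected sum with $S^2\times S^2$ or with the
twisted bundle $S=S^2\mathbin{\tilde\times}S^2$. Thus $N'\#S\#k(S^2\times S^2)$ is an open book
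for all $k\geq0$. By Kreck's theorem, $N\#S\#k(S^2\times S^2)$ is an open book for some $k$. It
maps to $N$ with degree one, and Lemma \ref{lem:book} gives $\alpha\in\FF(X)$.
\end{proof}

\end{document}
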